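\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\insh}{in}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The Infinite Lucchesi-Younger Conjecture and bounded alternation]{The Infinite Lucchesi-Younger Conjecture\\ for digraphs of bounded alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Infinite Lucchesi-Younger Conjecture asks for a set of disjoint finite dicuts of a digraph, with one edge chosen from each, such that the chosen edges meet every finite dicut. Gollin and Heuer verified it in six cases by compactness.

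We prove the stronger, nested form of the conjecture for all digraphs that contain neither a binary tree of nested disjoint dibonds nor arbitrarily long chains of dibonds of alternating direction. A local version of this theorem contains all six earlier cases. It also settles, for instance, all rooted digraphs with countably many ends. The general conjecture remains open. We show that the hypergraph conjecture proposed as a route to it is false.
\end{abstract}

\maketitle

\section{Introduction}

A min-max theorem for finite graphs usually loses most of its content when it is read as an equality of infinite cardinals. Following Erd\H{o}s, one asks instead for a packing and a cover such that the cover consists of one element from each packed object. The model result of this kind is the infinite Menger theorem of Aharoni and Berger~\cite{AB}. In this paper we study the corresponding problem for directed cuts.

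Let $D=(V,E)$ be a weakly connected digraph. For $X\subseteq V$ let $\delta(X)$ and $E(X)$ be the sets of edges with exactly one end and with both ends in $X$, respectively. If $\delta(X)$ is non-empty and all its edges enter $X$, it is a \emph{dicut} with \emph{in-shore} $X$ and \emph{out-shore} $V\setminus X$. \emph{All dicuts in this paper are finite unless we say otherwise.} A minimal dicut is a \emph{dibond}. Two dicuts are \emph{nested} if a shore of one is disjoint from a shore of the other.

A \emph{finitary dijoin} is an edge set meeting every dicut. An \emph{optimal pair} $(F,\cB)$ consists of a set $\cB$ of disjoint dicuts and a finitary dijoin $F\subseteq\bigcup\cB$ with exactly one edge in each member of $\cB$. It is \emph{nested} if the members of $\cB$ are pairwise nested.

\begin{theorem}[Lucchesi and Younger \cite{LY}]\label{thm:LY}
A finite weakly connected digraph always has a nested optimal pair.
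\end{theorem}

Heuer conjectured that infinite digraphs have optimal pairs too, see~\cite[Conjecture~1.3]{GH}. We work with the following stronger form, due to Gollin and Heuer.

\begin{conjecture}[{\cite[Conjecture 1.5]{GH}}]\label{conj}
Theorem~\ref{thm:LY} remains true for infinite digraphs.
\end{conjecture}

\begin{theorem}[{Gollin and Heuer \cite[Theorem 1.7]{GH}}]\label{thm:GH}
A weakly connected digraph has a nested optimal pair in each of the following cases:
\begin{enumerate}
\item it has a finite finitary dijoin;
\item its sets of disjoint dicuts have bounded size;
\item its nested sets of disjoint dicuts have bounded size;
\item each of its edges lies in only finitely many dibonds;
\item it has no infinite dibond;
\item its underlying graph contains no ray.
\end{enumerate}
\end{theorem}

We know of no later extension of this list. We have not seen the sequel announced in~\cite{GH}, and~\cite{GHS} treats the dual problem of packing dijoins. The obstacle to a compactness proof is an edge lying in infinitely many dibonds: the dibond containing it may grow without bound in the finite approximations and be lost in the limit.

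Our main result allows such edges and shows that a counterexample must contain one of two structures. An \emph{alternating chain} of length $m$ is a sequence $S_1\subseteq\dots\subseteq S_m$ of shores of dibonds that are alternately in-shores and out-shores. These dibonds are automatically disjoint. A \emph{binary system} is a family of shores $S_w$ of pairwise disjoint dibonds, indexed by the finite $0$--$1$ sequences, such that $S_{w0}$ and $S_{w1}$ are always disjoint subsets of $S_w$.

\begin{theorem}\label{thm:global}
Conjecture~\ref{conj} holds for every weakly connected digraph that has no binary system and whose alternating chains have bounded length.
\end{theorem}

In fact, these structures matter only where compactness fails. To make this precise, call $U\subseteq V$ a \emph{side} if $\delta(U)$ is finite. A \emph{point} of $D$ is an ultrafilter $p$ of the Boolean algebra of sides, and we say that $p$ \emph{lies in} $U$, or that $U$ \emph{contains} $p$, if $U\in p$. Every point is given by a vertex or by a ray (Lemma~\ref{lem:points}). Rays and ends always refer to the underlying undirected graph. We call a point $p$
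\begin{itemize}
\item \emph{critical} if, for every side $U$ containing $p$, some edge lies in infinitely many dibonds $B\subseteq E(U)$;
\item \emph{tame} if it lies in a side $U$ such that the alternating chains whose dibonds are subsets of $E(U)$ and whose shores do not contain $p$ have bounded length;
\item \emph{narrow} if, for some $k\in\mathbb N$, every side containing $p$ includes a side $U$ containing $p$ such that $\delta(U)$ lies in a connected subgraph with at most $k$ edges.
\end{itemize}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for a weakly connected digraph $D$ in each of the following cases.
\begin{enumerate}
\item Every critical point is tame, and every binary system has a shore containing no critical point.
\item Every critical point is tame or narrow, and $D$ has only countably many ends.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{thm:global}. It also contains Theorem~\ref{thm:GH}, whose digraphs have no critical points at all. Indeed, by~\cite[Section~5]{GH} the last three cases there imply case~(iv), and the first three imply case~(i). In case~(i), every point lies in a side $U$ such that $E(U)$ includes no dicut. Here are some new classes that are easy to recognise.

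\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds for a weakly connected digraph $D$ in each of the following cases.
\begin{enumerate}
\item $D$ has only countably many ends, and has a finite vertex set from which every vertex can be reached, or one which can be reached from every vertex.
\item $D$ is locally finite with finitely many ends, and every vertex has infinitely many ancestors or infinitely many descendants.
\item $D$ is an orientation of the Cartesian product of a finite connected graph and a locally finite tree with countably many ends.
\end{enumerate}
\end{corollary}

The two examples in~\cite[Section~3]{GH} satisfy none of the conditions of Theorem~\ref{thm:GH}. They fall under parts (i) and (ii) of the corollary, respectively.

We also obtain a reduction that needs no bound on alternating chains. Call a digraph \emph{one-sided} if it is infinite, locally finite and weakly connected, and each of its dicuts has a finite shore.

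\begin{theorem}\label{thm:reduction}
If Conjecture~\ref{conj} holds for all one-sided digraphs, then it holds for all weakly connected digraphs without a binary system.
\end{theorem}

We do not settle Conjecture~\ref{conj} in full. For example, our results do not cover all orientations of the square grid.

Our finite tools are classical. Potentials for dijoins appear in Frank's algorithm~\cite{Frank}, and the tree representation of nested sets is due to Edmonds and Giles~\cite{EG}. Lemma~\ref{lem:levels} is a form of Fujishige's theorem on crossing submodular functions~\cite{Fujishige}. Improving a potential by raising a minimal set of vertices is a standard method of discrete convex analysis~\cite{Murota}. The main new step is Proposition~\ref{prop:stable}, which controls infinitely many such improvements and keeps the dibond through each edge bounded.

The paper is organised as follows. Section~\ref{sec:tools} collects notation and tools. Section~\ref{sec:reduce} contains the reductions and the proof of Theorem~\ref{thm:reduction}. In Section~\ref{sec:cases} we treat one-sided digraphs and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. In Section~\ref{sec:hyper} we disprove~\cite[Conjecture~6.3]{GH}.

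\section{Basic notions and tools}\label{sec:tools}

Throughout, $D=(V,E)$ is a weakly connected digraph, possibly with parallel edges, and `connected' means weakly connected. We write $\insh(B)$ for the in-shore of a dicut $B$ and $\chi_X$ for the indicator function of $X$. Both shores of a dibond are connected, and every dicut is a disjoint union of dibonds.

For $A\subseteq E$ let $D.A$ arise from $D$ by contracting all edges outside $A$. Its dicuts and dibonds are those of $D$ that are subsets of $A$, and nestedness means the same in both digraphs~\cite[Lemma~2.8]{GH}.

\subsection{Packings}

A \emph{packing} is a set of disjoint dicuts. For finite $N\subseteq E$ let $\nu(N)$ be the largest size of a packing inside $N$. By Theorem~\ref{thm:LY}, it is attained by a nested packing of dibonds.

A \emph{modification} of a packing $\cB$ is a packing $\cB'$ that differs from $\cB$ in finitely many members. Its \emph{gain} is $|\cB'\setminus\cB|-|\cB\setminus\cB'|$. We call a nested packing of dibonds \emph{optimal} if no modification has positive gain. A set $A\subseteq E$ is \emph{good} if $D.A$ has an optimal packing.

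\begin{lemma}\label{lem:far}
Let $C$ be a non-empty connected subgraph of $D$, let $B$ be a dibond disjoint from $E(C)$, and let $Y$ be the shore of $B$ that avoids $C$.
\begin{enumerate}
\item If $\delta(U)\subseteq E(C)$, then either $Y\subseteq U$ and $B\subseteq E(U)$, or $Y\subseteq V\setminus U$ and $B\subseteq E(V\setminus U)$.
\item A dicut that meets $E(C)$ and is nested with $B$ avoids $E(Y)$.
\item A dicut that avoids $E(Y)$ is nested with $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Y$ is connected. This gives (iii), and also (i), as $Y$ contains no end of an edge of $\delta(U)$. In (ii) both shores of the dicut meet $V\setminus Y$, so one of them avoids $Y$.
\end{proof}

\begin{lemma}\label{lem:criterion}
The following statements are equivalent:
\begin{enumerate}
\item $D$ has a nested optimal pair;
\item $D$ has a nested packing of dibonds whose modifications have bounded gain;
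\item $D$ has an optimal packing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F,\cB)$ be a nested optimal pair. Each member of $\cB$ has just one edge in $F$ and so is a dibond. In a modification, each new dicut contains the $F$-edge of a removed member. Hence (i) implies (ii).

Let $\cB$ be as in (ii) and take a modification of maximum gain. Choose a finite connected subgraph $C$ containing all removed and added dicuts. Let $N$ consist of $E(C)$ and the members of $\cB$ meeting $E(C)$. Replace these members by a nested packing of $\nu(N)$ dibonds inside $N$. The result is nested by Lemma~\ref{lem:far} and has maximum gain, so it is optimal.

Finally, let $\cB$ be optimal. Given finitely many dicuts, let $N$ be the union of these dicuts and the members of $\cB$ meeting them. Exactly $\nu(N)$ members of $\cB$ lie inside $N$. By Theorem~\ref{thm:LY} some set of $\nu(N)$ edges meets all dicuts inside $N$, and it must consist of one edge from each of these members. Every dicut meets only finitely many members of $\cB$. So compactness of $\prod_{B\in\cB}B$ yields a choice of one edge from each member that meets all dicuts.
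\end{proof}

\begin{lemma}\label{lem:good}
Let $A\subseteq E$.
\begin{enumerate}
\item Adding or removing finitely many edges does not change whether $A$ is good.
\item For a side $U$, the set $A$ is good if and only if $A\cap E(U)$ and $A\cap E(V\setminus U)$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subseteq A'$ with $|A'\setminus A|=s<\infty$. An optimal packing of $D.A$ allows gain at most $s$ in $D.A'$. Conversely, the members inside $A$ of an optimal packing of $D.A'$ allow gain at most $s$ in $D.A$. So (i) follows from Lemma~\ref{lem:criterion}.

For (ii) we may now assume that $A$ avoids a finite connected subgraph containing $\delta(U)$. By Lemma~\ref{lem:far}(i), every dibond inside $A$ lies inside $E(U)$ or inside $E(V\setminus U)$, and dibonds of different kinds are nested. A packing is therefore optimal if and only if its two parts are.
\end{proof}

\subsection{Points}

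The points of $D$ form a compact Hausdorff space, the Stone space of the algebra of sides. Its basic open sets consist of the points lying in a given side.

\begin{lemma}\label{lem:points}
For every point $p$ there is a vertex lying in all $U\in p$, or a ray with a tail in all $U\in p$. This vertex or the end of this ray determines $p$.
\end{lemma}

\begin{proof}
Suppose there is no such vertex. Take a rooted spanning tree and let $T_v$ be the subtree above $v$. Call $v$ \emph{close} if every $U\in p$ meets $T_v$. The root is close.

If $v$ is close, choose $U\in p$ with $v\notin U$. As $\delta(U)$ is finite, $U$ meets $T_w$ for only finitely many children $w$ of $v$. One of them is close, since $p$ is closed under finite intersections. This gives a ray $v_0v_1\dots$ of close vertices. For any $U\in p$ and large $n$, the tree $T_{v_n}$ meets $U$ and has no edge in $\delta(U)$, so it lies in $U$. The last assertion holds because $p$ contains one of $U$ and $V\setminus U$ for each side $U$.
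\end{proof}

\subsection{Potentials in finite digraphs}

Let $H$ be a finite connected digraph. For $\rho\colon V(H)\to\mathbb Z$ and an edge $e=uv$ put $\rho[e]=\rho(v)-\rho(u)$, and put $\rho[F]=\sum_{e\in F}\rho[e]$. Call $\rho$ \emph{monotone} if $\rho[e]\ge0$ for all $e$.

For monotone $\rho$ let $\varphi(\rho)$ be the greatest length of a list of dicuts, with repetitions allowed, that uses each edge $e$ at most $\rho[e]$ times. Clearly $\varphi$ is superadditive and unchanged by adding constants. Replace each edge $e$ by a directed path of length $\rho[e]$, contracting it if $\rho[e]=0$. Then Theorem~\ref{thm:LY} gives its usual weighted form
\begin{equation}\label{eq:weighted}
\varphi(\rho)=\min\{\rho[F] : F\text{ meets every dicut of }H\}.
\end{equation}
If $X_1,\dots,X_m$ are the in-shores of a longest list, then
\begin{equation}\label{eq:full}
\rho-(\chi_{X_1}+\dots+\chi_{X_m})\quad\text{is constant.}
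\end{equation}
Indeed, this function is monotone, and otherwise the set where it is largest would extend the list. In particular, a longest list uses each edge $e$ exactly $\rho[e]$ times.

We use the following \emph{tree representation}~\cite{EG}. For a nested list $X_1,\dots,X_m$ there are a directed tree $T$ with $m$ edges and a map from $V(H)$ to its nodes such that $X_i$ is the preimage of the head side of the $i$-th edge. If \eqref{eq:full} holds, we can give the nodes integer \emph{heights} that increase by one along every edge of $T$ and agree with $\rho$ on $V(H)$.

We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

\begin{lemma}\label{lem:levels}
Monotone functions $\rho$ and $\sigma$ satisfy
\begin{enumerate}
\item $\varphi(\rho)=\sum_{k\in\mathbb Z}\varphi(\chi_{\{\rho\ge k\}})$;
\item $\varphi(\rho\vee\sigma)+\varphi(\rho\wedge\sigma)\ge\varphi(\rho)+\varphi(\sigma)$.
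\end{enumerate}
\end{lemma}

\begin{proof}
Choose a longest list for $\rho$ that maximises $\sum|X_i|^2$. It is nested, since two crossing in-shores could be replaced by their intersection and union. In its tree, take the edges from height $k-1$ to height $k$. The indicator functions of their in-shores add up to $\chi_{\{\rho\ge k\}}$ plus a constant. This proves `$\le$' in (i), and superadditivity gives `$\ge$'.

For $W=\{\rho\ge k\}$ and $W'=\{\sigma\ge k\}$, part (i) yields
\[
\varphi(\chi_W)+\varphi(\chi_{W'})\le\varphi(\chi_W+\chi_{W'})=\varphi(\chi_{W\cup W'})+\varphi(\chi_{W\cap W'}).
\]
Summing over $k$ proves (ii).
\end{proof}

\section{Reductions to one-sided digraphs}\label{sec:reduce}

We first check that our hypotheses survive the passage to countable digraphs from~\cite{GH}.

\begin{lemma}\label{lem:countable}
It suffices to prove Theorems~\ref{thm:main} and~\ref{thm:reduction} for countable digraphs, with `ends' replaced by `points' in Theorem~\ref{thm:main}(ii).
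\end{lemma}

\begin{proof}
Identify any two vertices that no finite cut separates, and delete loops. This changes neither the algebra of sides nor the dicuts. Now every $2$-block $X$ is countable~\cite[Lemma~2.6]{GH}, and nested optimal pairs for the $2$-blocks combine to one for $D$~\cite[Lemma~4.2]{GH}.

Let $r$ send each vertex to its nearest vertex in $X$. The dibonds of $X$ are the dibonds of $D$ inside $X$, and their shores in $D$ are the preimages under $r$ of their shores in $X$. So alternating chains and binary systems lift to $D$. A point $p$ of $X$ gives the point $\hat p=\{U: U\cap V(X)\in p\}$ of $D$, and $p\mapsto\hat p$ is injective. If $p$ is critical, then so is $\hat p$. If $\hat p$ is tame, then so is $p$. The same holds for narrowness, since a connected subgraph meets $X$ in a connected or empty subgraph.

Finally, if $\hat p$ is given by a vertex $v$, then $p$ is given by $r(v)$. By Lemma~\ref{lem:points}, all other $\hat p$ are given by distinct ends of the original digraph. So $X$ has countably many points if there are countably many such ends.
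\end{proof}

The next lemma replaces solved parts of a digraph by finite ones.

\begin{lemma}\label{lem:replace}
Let $U_i\subsetneq V$ for $i\in I$ be disjoint non-empty connected sides such that each $E(U_i)$ is good. Then there are finite sets $N_i\subseteq E(U_i)$ such that a set $A_0\supseteq\bigcup_iE(U_i)$ is good whenever $A=A_0\setminus\bigcup_i(E(U_i)\setminus N_i)$ is good.
\end{lemma}

\begin{proof}
Fix $i$, write $U=U_i$, and let $\cB_i$ be an optimal packing of $D.E(U)$. Let $L$ be the set of ends of the edges in $\delta(U)$. Call a dibond \emph{split} if it meets both $E(U)$ and $E\setminus E(U)$. The \emph{type} of a finite packing $\cP$ of dibonds of $D$ is the multiset of the sets $\insh(B)\cap L$, taken over its split members $B$. By Lemma~\ref{lem:far}(i), all split dibonds meet a fixed finite connected subgraph containing $\delta(U)$. So there are only finitely many types.

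Let $a(\cP)$ count the members of $\cP$ inside $E(U)$, and let $m(\cP)$ count the members of $\cB_i$ meeting $\bigcup\cP$. Optimality of $\cB_i$ gives $a(\cP)-m(\cP)\le0$. For each type $\tau$ we can therefore choose a packing $\cP_\tau$ of that type maximising $a-m$.

Let $C$ be a finite connected subgraph of $D[U]$ containing $L\cap U$ and all edges of $E(U)$ used by any $\cP_\tau$. Let $N_i$ consist of $E(C)$ and the members of $\cB_i$ meeting $E(C)$. Let $n_i$ be the number of these members and $\cB_i^*$ the set of the other members.

Suppose that $M\subseteq E\setminus E(U)$ and $N$ are finite, that $N_i\subseteq N\subseteq E(U)$, and that $N$ includes every member of $\cB_i$ it meets. We claim that
\begin{equation}\label{eq:replace}
\nu(M\cup N)\le\nu(M\cup N_i)+|\{B\in\cB_i^*:B\subseteq N\}|.
\end{equation}
Take a largest packing $\cP$ of dibonds inside $M\cup N$, of type $\tau$ say. Pair its split members $B$ with the split members $B'$ of $\cP_\tau$ so that paired in-shores agree on $L$. Then $(B\setminus E(U))\cup(B'\cap E(U))$ is a dicut, with in-shore $(\insh(B)\setminus U)\cup(\insh(B')\cap U)$. To these dicuts add the members of $\cP$ avoiding $E(U)$, the members of $\cP_\tau$ inside $E(U)$, and the members of $\cB_i$ inside $N_i$ avoiding $\bigcup\cP_\tau$. We obtain a packing inside $M\cup N_i$ of size
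\[
|\cP|-a(\cP)+a(\cP_\tau)+n_i-m(\cP_\tau)\ \ge\ |\cP|+n_i-m(\cP).
\]
The members counted by $m(\cP)$ all lie inside $N$, so \eqref{eq:replace} follows.

Now let $\cA$ be an optimal packing of $D.A$ and put $\cB=\cA\cup\bigcup_i\cB_i^*$. Each $B\in\cB_i^*$ has a connected shore $Y$ avoiding the subgraph $C$ chosen for $i$. Then $Y\subseteq U_i$, and $E(Y)\cap N_i=\emptyset$ by Lemma~\ref{lem:far}(ii). Hence $\cB$ is nested by Lemma~\ref{lem:far}(iii).

Consider a modification of $\cB$ inside $A_0$. Let $J$ be the finite set of those $i$ for which a removed or added dicut meets $E(U_i)$. Take the union of these dicuts and the sets $N_i$ with $i\in J$, add all members of $\cB$ meeting it, and call the result $N'$. Applying \eqref{eq:replace} for each $i\in J$ in turn gives
\[
\nu(N')\le\nu(N'\cap A)+\Bigl|\Bigl\{B\in\bigcup\nolimits_i\cB_i^*:B\subseteq N'\Bigr\}\Bigr|=|\{B\in\cB:B\subseteq N'\}|,
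\]
where the equality uses the optimality of $\cA$. So the gain is not positive.
\end{proof}

Call a point \emph{bad} if it lies in no side $U$ for which $E(U)$ is good. The bad points form a closed set, and they are critical by Theorem~\ref{thm:GH}(iv). If a side $U$ contains no bad point, then by compactness it is covered by finitely many sides spanning good edge sets. Repeated use of Lemma~\ref{lem:good}(ii) then shows that $E(U)$ is good. In particular, it is enough to show that $D$ has no bad point.

\begin{lemma}\label{lem:localise}
Let $D$ be countable and let $U$ be a side containing a bad point. Then there is a set $A\subseteq E(U)$ that is not good and has the following property: if $W$ is a side and $W\cap U$ contains no bad point, then only finitely many edges of $A$ have an end in $W$.
\end{lemma}

\begin{proof}
There are only countably many sides. List those subsets of $U$ that are sides without bad points as $W_0,W_1,\dots$. Each side $W_n\setminus\bigcup_{j<n}W_j$ has finitely many components, and these are sides too. Apply Lemma~\ref{lem:replace} to the family of all these components $U_i$ and to $A_0=E(U)$. The resulting set $A$ is not good because $E(U)$ is not. Each $W_n$ is covered by finitely many $U_i$, and the edges of $A$ with an end in $U_i$ lie in the finite set $N_i\cup\delta(U_i)$.
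\end{proof}

We say that a side $U$ \emph{isolates} if it contains a bad point and there is a finite set $S\subseteq E$ such that no dibond inside $E(U)\setminus S$ has bad points of $U$ in both shores. In that case every smaller side containing a bad point isolates too.

\begin{lemma}\label{lem:binary}
If $D$ has a bad point and no side isolates, then $D$ has a binary system with a bad point in each shore.
\end{lemma}

\begin{proof}
Every side containing a bad point contains two, and hence includes two disjoint sides that contain bad points. Let $U\ne V$ be any side containing a bad point. Let $S$ consist of the edges of a finite connected subgraph containing $\delta(U)$ and of any finitely many dibonds chosen earlier. Some dibond inside $E(U)\setminus S$ has bad points in both shores, and one of its shores is a subset of $U$ by Lemma~\ref{lem:far}(i). Alternating these two steps constructs the binary system.
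\end{proof}

\begin{lemma}\label{lem:onesided}
Let $D$ be countable, let $U$ isolate, and let $p$ be a bad point in $U$. Then there is a one-sided digraph $H$ without an optimal packing such that every alternating chain of finite shores in $H$ yields an equally long alternating chain in $D$ whose dibonds lie inside $E(U)$ and whose shores do not contain $p$.
\end{lemma}

\begin{proof}
Let $S$ witness that $U$ isolates and take $A$ from Lemma~\ref{lem:localise}. Then $A'=A\setminus S$ is not good, so it is infinite. For a dibond inside $A'$, call the shore not containing $p$ \emph{small}. It contains no bad point of $U$, so in $D.A'$ it consists of finitely many vertices of finite degree.

Let $P$ be the set of vertices of $D.A'$ in no small shore. No dibond of $D.A'$ separates two vertices of $P$, and hence no dicut does. If $P=\emptyset$, let $H=D.A'$. Otherwise replace $P$ and the edges it spans by a ray whose consecutive vertices are joined in both directions, and attach the edges of $\delta(P)$ to distinct vertices of this ray.

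The digraph $H$ is infinite, locally finite and connected, and it has the same dicuts as $D.A'$. Its dibonds have the small shores as finite shores, so $H$ is one-sided. Dibonds that are nested in $H$ have disjoint or comparable small shores and so are nested in $D.A'$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $D$ is countable. If $D$ had a bad point, some side would isolate by Lemma~\ref{lem:binary}. Lemmas~\ref{lem:onesided} and~\ref{lem:criterion} would then give a one-sided counterexample.
\end{proof}

\section{Special cases}\label{sec:cases}

\subsection{Raising potentials}

In this subsection and the next, $D$ is one-sided. The \emph{inside} of a dicut is its finite shore. The dicut is \emph{inward} if this is its in-shore, and \emph{outward} otherwise.

Call a nested packing of dibonds \emph{regular} if each vertex lies in only finitely many of its insides. Any two of these insides are comparable or disjoint, and no edge joins two disjoint ones. The \emph{potential} of a regular packing, or of a modification of one, is
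\[
\pi=\sum_{X\text{ inside of an inward member}}\chi_X\ -\sum_{Y\text{ inside of an outward member}}\chi_Y .
\]
Thus $\pi[e]=1$ if $e$ lies in a member, and $\pi[e]=0$ otherwise.

In a regular packing no member separates two heads of edges of another member. So all heads of a member have the same potential, which we call its \emph{level}. For a vertex $x$ with $\pi(x)\ge1$, let $Q(x)$ be the intersection of the in-shores containing $x$ of all members of level $\pi(x)$. Going through the chain of insides containing $x$, from the largest to the smallest, we meet an inward member of level $\pi(x)$. Hence $Q(x)$ is finite. If $x$ is a head of a member, then all heads of that member lie in $Q(x)$.

Fix a regular packing $\cB_0$ with potential $\pi_0$. Call $\rho\colon V\to\mathbb Z$ \emph{feasible} if it differs from $\pi_0$ at finitely many vertices and $\rho[e]\in\{0,1\}$ for all edges $e$. Let $g(\rho)$ be the supremum of the gains of the modifications of $\cB_0$ with potential $\rho$. We call $\cB_0$ \emph{stable} if $g(\rho)\le0$ for all feasible $\rho\le\pi_0$.

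We compute $g$ in finite digraphs. Let $\cB$ be a regular modification of $\cB_0$ with potential $\pi$ and gain $\gamma$. Call a finite set $K\subseteq V$ \emph{saturated} for $\cB$ if $D-K$ has no finite component and $K$ includes every inside of $\cB$ that meets $K$ or has a neighbour in $K$. Any finite set extends to a saturated one: add the maximal insides that meet it or are adjacent to it, and then the finite components of the rest.

Let $H_K$ arise from $D$ by identifying $V\setminus K$ to one vertex $\infty$. Its dicuts are the dicuts of $D$ with inside in $K$, and the same holds for dibonds. To see the latter, let $X\subseteq K$ be a shore of a dibond of $H_K$. All components of $D-X$ are infinite, so there is only one, as $D$ is one-sided. The members of $\cB$ with inside in $K$ form a packing $\cB_K$ of $H_K$, and the other members have no edge incident with $K$.

Let $\rho$ be feasible and equal to $\pi$ outside $K$, and let $\rho_K$ equal $\rho$ on $K$ and $0$ at $\infty$. By \eqref{eq:full} and Theorem~\ref{thm:LY}, we can replace $\cB_K$ by $\varphi(\rho_K)$ nested dibonds of $H_K$ to obtain a regular packing with potential $\rho$, and no replacement by more dicuts of $H_K$ has this potential. Therefore
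\begin{equation}\label{eq:g}
g(\rho)=\gamma+\sup_K\bigl(\varphi(\rho_K)-|\cB_K|\bigr),
\end{equation}
and the term in brackets does not decrease as $K$ grows. Applying Lemma~\ref{lem:levels}(ii) to $\rho_K,\sigma_K$ and to $\rho_K,\sigma_K+1$, we obtain for all feasible $\rho$ and $\sigma$
\begin{align}
g(\rho)+g(\sigma)&\le g(\rho\vee\sigma)+g(\rho\wedge\sigma),\label{eq:super}\\
g(\rho)+g(\sigma)&\le g\bigl((\rho-1)\vee\sigma\bigr)+g\bigl(\rho\wedge(\sigma+1)\bigr).\label{eq:shift}
\end{align}

For the rest of this subsection let $\cB_0$ be stable. Then $g(\pi_0)=0$. By \eqref{eq:g}, $g(\rho)$ is at most the number of edges $e$ with $\rho[e]>\pi_0[e]$. So $g$ is finite and the supremum is attained.

\begin{lemma}\label{lem:raise}
Let $\cB$ be a regular modification of $\cB_0$ with potential $\pi$ and gain $g(\pi)$, and let $\pi'=\pi+\chi_R$ be feasible. Then $\cB_0$ has a regular modification $\cB'$ with potential $\pi'$ and gain $g(\pi')$ such that the following statements hold.
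\begin{enumerate}
\item If an edge with head outside $R$ lies in $B\in\cB$ and in $B'\in\cB'$, then $\insh(B)\subseteq\insh(B')$.
\item If the inside $X$ of an inward member of $\cB'$ avoids $R$, then $\cB$ and $\cB'$ have the same members with inside in $X$. In particular, $\delta(X)\in\cB$.
\item If $x\in R$ and $\pi(x)\ge1$, then $Q'(x)\subseteq Q(x)$, where $Q'$ refers to $\cB'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a saturated set $K\supseteq R$ attaining the supremum in \eqref{eq:g} for $\pi'$. We change only $\cB_K$, so we work in $H_K$ and omit the index $K$ from functions.

Let $T$ be the tree representing $\cB_K$. We identify each node $t$ with the set of vertices mapped to it, and write $h(t)$ for its height. A member is \emph{above} $t$ if its tails lie in $t$, and \emph{below} $t$ if its heads do. The shores of these members that avoid $t$ are the \emph{branches} at $t$. They are connected. Put
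\[
S_t=(R\cap t)\cup\bigcup\{\insh(B): B\text{ above }t\}.
\]
As $\pi'$ is feasible, no edge leaves $S_t$. The set $\delta(S_t)$ consists of
\begin{itemize}
\item the edges from $t\setminus R$ to $t\cap R$,
\item the edges of members above $t$ with neither end in $R$, and
\item the edges of members below $t$ with both ends in $R$.
\end{itemize}
So the sets $\delta(S_t)$ partition $\{e:\pi'[e]=1\}$, and $\pi'$ equals $h(t)+1$ on the heads of $\delta(S_t)$.

For each $t$ choose a nested packing $\cC_t$ of $\varphi(\chi_{S_t})$ dibonds inside $\delta(S_t)$, with as many members from $\cB$ as possible. By \eqref{eq:full} it covers $\delta(S_t)$. Let $\cB'$ arise from $\cB$ by replacing $\cB_K$ with $\bigcup_t\cC_t$. Its potential is $\pi'$.

All edges of $\delta(S_t)$ have an end in $t$, so
\begin{equation}\label{eq:branch}
\text{no dicut inside $\delta(S_t)$ separates two vertices of one branch at $t$.}
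\end{equation}
For $t\ne t'$, the branch at $t$ towards $t'$ and the branch at $t'$ towards $t$ together cover $V(H_K)$. By \eqref{eq:branch}, any members of $\cC_t$ and $\cC_{t'}$ therefore have disjoint shores. Hence $\cB'$ is regular.

Next we compute its gain. The level sets of $\pi+\pi'=2\pi+\chi_R$ are alternately those of $\pi$ and those of $\pi'$. Thus $\varphi(\pi+\pi')=\varphi(\pi)+\varphi(\pi')$ by Lemma~\ref{lem:levels}(i). Let $F$ attain the minimum in \eqref{eq:weighted} for $\pi+\pi'$, and call a monotone function $\rho$ \emph{tight} if $\varphi(\rho)=\rho[F]$. Then $\pi$ and $\pi'$ are tight. Since $\cB$ has gain $g(\pi)$, we have $|\cB_K|=\varphi(\pi)$. So each $B\in\cB_K$ has exactly one edge in $F$, and $\chi_{\insh(B)}$ is tight.

Sums of tight functions are tight by superadditivity, and the indicator functions of their level sets are tight by Lemma~\ref{lem:levels}(i). For large $M$, the set $S_t$ is a level set of $\pi'+M\sum\chi_{\insh(B)}$, where $B$ runs over the members above or below $t$. Hence $|\cC_t|=|F\cap\delta(S_t)|$. It follows that each member of $\cC_t$ has exactly one edge in $F$, and that $\sum_t|\cC_t|=\pi'[F]=\varphi(\pi')$. So $\cB'$ has gain $g(\pi')$.

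In (i) we have $B'\in\cC_t$ for the node $t$ containing the tail of the given edge. As $\insh(B)$ is a branch at $t$, the claim follows from \eqref{eq:branch}.

For (ii) let $\delta(X)\in\cC_t$. The members of $\cC_t$ with inside in $X$ form a partition $\cD$ of the set $N$ of edges of $\delta(S_t)$ with head in $X$. An edge of $N$ has its head outside $R$, so it lies in a member $B$ above $t$, and $\insh(B)\subseteq X$ by \eqref{eq:branch}. Each edge of $B$ lies in $\delta(X)\subseteq\delta(S_t)$ or has both ends in $X$ and hence outside $R$. Thus $B\subseteq N$.

So $N$ also has a partition $\cD_0$ into members above $t$, and $|\cD_0|=|F\cap N|=|\cD|$. By \eqref{eq:branch}, replacing $\cD$ with $\cD_0$ keeps $\cC_t$ nested. The choice of $\cC_t$ now gives $\cD=\cD_0$, so $\delta(X)\in\cB$. Consequently $X$ is a union of nodes $s$ that avoid $R$. For such a node, the members above $s$ partition $\delta(S_s)$ and have one edge in $F$ each, so they form $\cC_s$. All members of $\cB$ with inside in $X$ are therefore retained. They cover all edges $e$ with an end in $X$ and $\pi'[e]=1$, which proves (ii).

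For (iii) put $k=\pi(x)$. Both $Q(x)$ and $Q'(x)$ are subsets of $K$. Let $z\in K\setminus Q(x)$. The path in $T$ from $x$ to $z$ descends from height $k$ to height $k-1$. Let $t$ be the node from which it first does so. Then $z\notin S_t$, while $x$ lies in $R\cap t$ or in the in-shore of a member above $t$. So $x\in S_t$, and by \eqref{eq:full} the in-shore of some member of $\cC_t$ contains $x$ but not $z$. This member has level $k+1=\pi'(x)$, whence $z\notin Q'(x)$.
\end{proof}

\begin{proposition}\label{prop:stable}
A one-sided digraph with a stable regular packing has an optimal packing.
\end{proposition}

\begin{proof}
Starting from the stable packing $\cB_0$, we construct regular modifications $\cB_n$ with potentials $\pi_n$ and gains $g(\pi_n)$. Fix an enumeration of the finite subsets of $V$. Call $R$ \emph{improving} at stage $n$ if $\pi_n+\chi_R$ is feasible and $g(\pi_n+\chi_R)>g(\pi_n)$. If no set is improving, we stop. Otherwise let $R_n$ be the first inclusion-minimal improving set in the enumeration, and obtain $\cB_{n+1}$ from Lemma~\ref{lem:raise} with $R=R_n$. Put $Z_n=\bigcup_{i<n}R_i$.

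\smallskip
\noindent\emph{Claim 1. Every feasible $\rho\le\pi_n$ satisfies $g(\rho)\le g(\pi_n)$. The inequality is strict if $\rho(z)<\pi_n(z)$ for some $z\in Z_n$.}

For $n=0$ this is stability. For $\rho\le\pi_{n+1}$, \eqref{eq:super} gives
\[
g(\rho)\le g(\rho\vee\pi_n)+\bigl(g(\rho\wedge\pi_n)-g(\pi_n)\bigr).
\]
By minimality of $R_n$, the first term is at most $g(\pi_{n+1})$, and it is smaller if $\rho<\pi_{n+1}$ somewhere on $R_n$. By induction the second term is at most $0$, and it is negative if $\rho<\pi_{n+1}$ somewhere on $Z_n\setminus R_n$.

\smallskip
\noindent\emph{Claim 2. If $g(\rho)>g(\pi_n)$, then some subset of $\{\rho\ne\pi_n\}$ is improving at stage $n$.}

By Claim~1 and \eqref{eq:super} we have $g(\rho\vee\pi_n)>g(\pi_n)$. Take a minimal feasible $\sigma$ with $\pi_n\le\sigma\le\rho\vee\pi_n$ and $g(\sigma)>g(\pi_n)$. If $\sigma-\pi_n$ exceeded $1$ anywhere, then \eqref{eq:shift} for $\sigma$ and $\pi_n$ would contradict minimality.

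\smallskip
\noindent\emph{Claim 3. If the inside $X$ of an inward member of $\cB_{n+1}$ meets $R_n$, then $X\cap Z_n\subseteq R_n$.}

Deleting this member shows that $\sigma=\pi_{n+1}-\chi_X$ satisfies $g(\sigma)\ge g(\pi_{n+1})-1\ge g(\pi_n)$. We have $\sigma\vee\pi_n=\pi_n+\chi_{R_n\setminus X}$, so $g(\sigma\vee\pi_n)\le g(\pi_n)$ by minimality of $R_n$. Now \eqref{eq:super} gives $g(\sigma\wedge\pi_n)\ge g(\pi_n)$. As $\sigma\wedge\pi_n=\pi_n-\chi_{X\setminus R_n}$, Claim~1 shows that $X\setminus R_n$ avoids $Z_n$.

\smallskip
If the construction stops, the last packing is optimal by Claim~2. Assume that it does not stop.

\smallskip
\noindent\emph{Claim 4. Each edge lies in only finitely many members of $\bigcup_n\cB_n$, and no set occurs infinitely often as $R_n$.}

Since $D$ is connected and all $\pi_n$ are feasible, either every vertex lies in only finitely many $R_n$, or every vertex lies in infinitely many.

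In the first case the second assertion is clear. Given an edge $e$, consider only those $n$ from which on $R_n$ avoids both ends of $e$. We may assume that $e$ then lies in a member $B_n\in\cB_n$. The sets $\insh(B_n)$ increase by Lemma~\ref{lem:raise}(i). If some $B_n$ is outward, they are eventually cofinite and hence eventually constant.

So let all $B_n$ be inward, and suppose that $B_{m+1}\ne B_m$. By Lemma~\ref{lem:raise}(ii) there is a vertex $w\in\insh(B_{m+1})\cap R_m$. Whenever $n>m$ and $B_{n+1}\ne B_n$, the set $\insh(B_{n+1})$ again meets $R_n$, and it contains $w\in Z_n$. Then $w\in R_n$ by Claim~3. This can happen only finitely often.

In the second case let $W\subseteq V$ be finite, non-empty and connected. For large $n$ we have $W\subseteq Z_n$ and $\pi_n\ge1$ on $W$. Then each vertex of $W$ lies in the inside of an inward member of $\cB_{n+1}$. The maximal such insides are disjoint and non-adjacent, so one of them, say $X$, includes $W$. By Claim~3,
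\begin{equation}\label{eq:dichotomy}
W\subseteq R_n\qquad\text{or}\qquad X\cap R_n=\emptyset .
\end{equation}
Taking for $W$ a proper superset of a given non-empty set $R$, we see that $R_n\ne R$ for large $n$.

Now take $W=\{x\}$, where $x$ is the head of a given edge $e$, and let $Q_n$ refer to $\cB_n$. In the first alternative of \eqref{eq:dichotomy}, Lemma~\ref{lem:raise}(iii) gives $Q_{n+1}(x)\subseteq Q_n(x)$. In the second, $\cB_n$ and $\cB_{n+1}$ have the same members with inside in $X$, with the same levels. One of these is inward of level $\pi_n(x)$ with $x$ in its inside, and no other member separates two vertices of $X$. So $Q_{n+1}(x)=Q_n(x)$. Thus the finite sets $Q_n(x)$ eventually decrease. They contain all heads of the member through $e$, and $D$ is locally finite. This proves Claim~4.

\smallskip
By Claim~4 there is a subsequence along which, for every edge, the member containing it is eventually constant or eventually absent. The eventual members form a nested packing $\cB$ of dibonds.

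Suppose $\cB$ has a modification of positive gain. The same exchange of dicuts then applies to infinitely many $\cB_n$, and it changes their potentials only within one fixed finite set. By Claim~2, this set includes a minimal improving set at each of these stages. So at these stages $R_n$ comes from a fixed finite initial segment of the enumeration, contrary to Claim~4. Hence $\cB$ is optimal.
\end{proof}

\subsection{One-sided digraphs of bounded alternation}

We now find a stable packing by induction on the length of alternating chains.

\begin{proposition}\label{prop:alternation}
If the alternating chains of finite shores in a one-sided digraph $D$ have bounded length, then $D$ has an optimal packing.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the greatest lengths of such a chain whose largest set is an out-shore and an in-shore, respectively, with value $0$ if there is none. We use induction on $a+b$. Reversing all edges if necessary, we may assume that $a\le b$. If $b=0$ there are no dicuts, so let $b\ge1$.

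Let $O$ be the set of vertices with only finitely many ancestors. Given a finite non-empty connected set $X\subseteq O$, add all ancestors of its vertices and then all finite components of the rest. The resulting set is finite and connected, and no edge enters it. Its complement is connected because $D$ is one-sided. So $X$ lies in the inside of an outward dibond. Hence an alternating chain whose largest set is a finite in-shore $X\subseteq O$ has length at most $a-1<b$. In particular $O\ne V$. By K\H{o}nig's lemma, a vertex outside $O$ is the last vertex of a backwards directed ray, so $V\setminus O$ is infinite.

Enumerate $V\setminus O$ as $z_0,z_1,\dots$ and form $D'$ by adding all edges $z_iz_{i+1}$ and $z_{i+1}z_i$. Then $D'$ is one-sided, and its dicuts are those of $D$ with inside in $O$. The same holds for dibonds. Indeed, let $X\subseteq O$ be the inside of a dibond of $D'$. A finite component of $D-X$ would lie in $O$ and so be a component of $D'-X$. Thus there is none, and $D-X$ is connected.

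By induction $D'$ has an optimal packing $\cB_0$. It is a regular packing of $D$, since a path from a vertex $x$ to $z_0$ meets every member with $x$ in its inside. Its potential $\pi_0$ vanishes outside $O$.

We show that $\cB_0$ is stable in $D$. By the derivation of \eqref{eq:g}, it suffices to consider a regular modification with potential $\rho\le\pi_0$. Let $X$ be one of its maximal insides. If $\delta(X)$ is outward, then $X\subseteq O$. If $\delta(X)$ is inward, then $\rho=1$ on its heads, so these lie in $O$. Every ancestor of a vertex of $X$ lies in $X$ or is an ancestor of one of these heads, so again $X\subseteq O$. The modification is therefore a packing of $D'$, and its gain is at most $0$. Proposition~\ref{prop:stable} completes the proof.
\end{proof}

\subsection{Tame and narrow points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:countable} we may assume that $D$ is countable, and in case (ii) that it has countably many points. Suppose there is a bad point, and recall that bad points are critical.

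In case (i), Lemma~\ref{lem:binary} gives a side $U$ that isolates. Let $p$ be a bad point in $U$. In case (ii), the bad points form a non-empty countable compact Hausdorff space, which has an isolated point $p$. Let $U$ be a side whose only bad point is $p$. This side also isolates.

If $p$ is tame, shrink $U$ so that it witnesses this. Then Lemma~\ref{lem:onesided} contradicts Proposition~\ref{prop:alternation}.

Otherwise we are in case (ii) and $p$ is narrow, with constant $k$ say. Take $A\subseteq E(U)$ from Lemma~\ref{lem:localise}. Write $A$ as an increasing union of finite sets $A_n$, and let $(F_n,\cB_n)$ be a nested optimal pair for $D.A_n$. After passing to a subsequence, membership of each edge in $F_n$ and of each dibond in $\cB_n$ is eventually constant. Let $F$ and $\cB$ be the limits. Then $\cB$ is a nested packing of dibonds, and $F$ meets every dicut inside $A$ and has exactly one edge in each member of $\cB$.

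Suppose $f_0,\dots,f_k$ are distinct edges of $F\setminus\bigcup\cB$. For large $n$ they lie in distinct members $B_n^0,\dots,B_n^k$ of $\cB_n$, and no dibond occurs infinitely often among these. As each $f_i$ lies in a dicut, $p$ lies in a side spanning none of the $f_i$. Choose such a side $W$ with $\delta(W)$ in a connected subgraph $C$ that has at most $k$ edges.

By Lemma~\ref{lem:localise}, only finitely many edges of $A$ lie outside $E(W)$. So for large $n$ each $B_n^i$ meets both $E(W)$ and its complement, and hence meets $E(C)$ by Lemma~\ref{lem:far}(i). This is impossible for $k+1$ disjoint dibonds.

Thus $|F\setminus\bigcup\cB|\le k$, and every modification of $\cB$ inside $A$ has gain at most $k$. By Lemma~\ref{lem:criterion} the set $A$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case we apply Theorem~\ref{thm:main}(ii). For an alternating chain $S_1\subseteq\dots\subseteq S_m$, the sets $L_i=S_i\setminus S_{i-1}$ with $2\le i\le m$ are disjoint non-empty sides. They alternately have no entering and no leaving edge. We bound $m$ in cases (i) and (ii), so that all points are tame.

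In (i), every second set $L_i$ meets the given finite vertex set.

In (ii), each infinite $L_i$ contains a ray, and these rays belong to distinct ends. So if $m$ is large, some $L_{i-1}$, $L_i$ and $L_{i+1}$ are all finite. Since the dibonds of the chain are disjoint, all neighbours of $L_i$ lie in these three sets. Their union therefore contains all ancestors and all descendants of the vertices in $L_i$, a contradiction.

In (iii), let $G$ be the finite graph and $T$ the tree, with some root. The ends of $D$ correspond to those of $T$. A point given by a vertex $v$ is not critical, as $\{v\}$ is a side. Any other point corresponds to a ray $t_0t_1\dots$ from the root of $T$, and each side containing it includes $V(G)\times V(T_{t_n})$ for large $n$, where $T_{t_n}$ is the subtree above $t_n$. The cut of this side lies in a connected subgraph with $|V(G)|+|E(G)|$ edges. So the point is narrow.
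\end{proof}

\section{A conjecture about infinite hypergraphs}\label{sec:hyper}

A hypergraph has the \emph{K\H{o}nig property} if it has a matching from each of whose hyperedges one can choose a vertex so that the chosen vertices meet all hyperedges. Gollin and Heuer proposed the following statement and observed that it would imply both the infinite Menger theorem and the existence of optimal pairs.

\begin{conjecture}[{\cite[Conjecture 6.3]{GH}}]\label{conj:hyper}
Let $(\mathcal V,\mathcal E)$ be a hypergraph whose hyperedges are finite. If every finite subset of $\mathcal E$ extends to a finite set $\mathcal E'\subseteq\mathcal E$ such that $(\mathcal V,\mathcal E')$ has the K\H{o}nig property, then $(\mathcal V,\mathcal E)$ has it as well.
\end{conjecture}

This cannot serve as a route to the remaining cases. The hypergraph below is essentially the one Ahlswede and Khachatrian~\cite{AK} used to disprove Aharoni's conjecture on strongly maximal matchings. See~\cite{HR} for recent counterexamples of that kind.

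\begin{proposition}
Conjecture~\ref{conj:hyper} is false.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of positive integers, and let $\mathcal E$ consist of the finite non-empty sets $X\subseteq\mathcal V$ with $|X|=\min X$.

Given finitely many hyperedges inside $\{1,\dots,n\}$, add disjoint hyperedges $X_1,\dots,X_n$ with $X_i\cap\{1,\dots,n\}=\{i\}$. This matching and the vertices $1,\dots,n$ witness the K\H{o}nig property of the enlarged finite family.

Every infinite subset of $\mathcal V$ includes a hyperedge, so a set meeting all hyperedges is cofinite. A matching witnessing the K\H{o}nig property of $(\mathcal V,\mathcal E)$ would therefore be infinite, and all but finitely many of its hyperedges would be singletons. But $\{1\}$ is the only singleton in $\mathcal E$.
\end{proof}

This example does not decide~\cite[Conjecture~6.2]{GH}, which assumes the K\H{o}nig property for all finite subhypergraphs.

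\end{document}
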